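\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\wx}{\widetilde{x}}
\newcommand{\ut}[1]{\underset{\sim}{#1}{}}
\newcommand{\av}{\alpha^{\vee}}
\newcommand{\qed}{\hfill\rule{2.5mm}{2.5mm}}

\begin{document}

\begin{center}
{\LARGE Sums and products of Toda and Bruschi--Ragnisco\\[2mm]
lattices on Dynkin diagrams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} The relation between the Toda, relativistic Toda and
Bruschi--Ragnisco lattices is extended from a chain with one particle per site
to any symmetrizable Cartan matrix and any number of particles per node. The
resulting Newtonian systems have the Painlev\'e property exactly in the finite
and affine types. In finite type they are integrable, are solved explicitly,
and have an integrable birational discretization. For chains, the product
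formula for the discretizations holds with any number of particles per site.}

\section{Introduction}

Suris \cite{S} observed that a flow of the relativistic Toda hierarchy can be
written as
\begin{equation}\label{old}
\ddot x_k=\dot x_k(x_{k+1}-2x_k+x_{k-1})+
\frac{\dot x_{k+1}\dot x_k}{x_{k+1}-x_k}-\frac{\dot x_k\dot x_{k-1}}{x_k-x_{k-1}}.
\end{equation}
The force here is the Toda force plus the Bruschi--Ragnisco force \cite{BR}.
He also found that in discrete time the sum becomes a product, and considered
both facts to be probably accidental. We show that they come from a residue
computation which works far more generally.

Let $C=(c_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix
of size $r$. At the node $i$ we place a set $I_i$ of $n_i\ge1$ particles, and
we put $n=\sum n_i$. The letters $a,b$ label particles and $i,j,k$ label nodes.
A particle inherits the data of its node: $c_{ab}=c_{ij}$ for $a\in I_i$,
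$b\in I_j$. We write $b\prec a$, $b\sim a$, $b\succ a$ for $j<i$, $j=i$, $j>i$.
With arbitrary constants $\gamma_i$, set
\[
X_i=\gamma_i+\sum_{a\in I_i}x_a,\qquad P_i(z)=\prod_{a\in I_i}(z-x_a).
\]
All variables are complex. Our subject is the system
\begin{equation}\label{RT}
\ddot x_a=-\dot x_a\sum_jc_{ij}X_j+
\sum_{b\ne a}c_{ab}\frac{\dot x_a\dot x_b}{x_a-x_b},\qquad a\in I_i.
\end{equation}
With the first term alone, the $X_i$ obey the Toda lattice of the matrix $C$:
\begin{equation}\label{TL}
\ddot X_i=-\dot X_i\sum_jc_{ij}X_j.
\end{equation}
The second term alone gives
\begin{equation}\label{BR}
\ddot x_a=\sum_{b\ne a}c_{ab}\frac{\dot x_a\dot x_b}{x_a-x_b},
\end{equation}
which includes the Bruschi--Ragnisco lattice and, for $r=1$, Calogero's
goldfish \cite{Cal}. We call the diagrams $A_{N-1}$ and $A_{N-1}^{(1)}$ the
open--end and the periodic {\it chain}, taking $N\ge3$ for the latter. Equation
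(\ref{old}) is the case of a chain with all $n_k=1$.

For $C$ of finite type, we say that a flow or a map has {\it property} (I) if
it has $2n-r$ independent rational integrals, and also $n$ independent
algebraic integrals in involution. We prove the following about (\ref{RT}).
\begin{itemize}
\item It is Hamiltonian and has a Lax representation for every $C$ (Theorem 1).
\item In finite type, for all $n_i$, it is solved by a closed formula and has
property (I) (Theorem 2).
\item It has the Painlev\'e property if and only if $C$ is of finite or affine
type (Theorem 3).
\item It is Liouville integrable for every affine diagram with $n_i=1$, and for
the periodic chain with any common value of the $n_k$ (Theorem 4).
\end{itemize}

In discrete time, a tilde above or below a letter denotes the shift by $h$ or
by $-h$. The counterpart of (\ref{BR}) is
\begin{equation}\label{dBR}
\frac{\wx_a-x_a}{x_a-\ut{x}_a}={\cal R}_a:=
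\prod_{b\sim a,\,b\ne a}\frac{x_a-\ut{x}_b}{x_a-\wx_b}\;
\prod_{b\prec a}\Big(\frac{x_a-x_b}{x_a-\wx_b}\Big)^{c_{ab}}
\prod_{b\succ a}\Big(\frac{x_a-\ut{x}_b}{x_a-x_b}\Big)^{c_{ab}}.
\end{equation}
On the periodic chain, $\prec$ and $\succ$ refer to the preceding and the
following site. For both chains and all $n_k$, the product of ${\cal R}_a$ with
the right--hand side of the discrete Toda lattice,
\begin{equation}\label{dRTA}
\frac{\wx_a-x_a}{x_a-\ut{x}_a}={\cal R}_a\cdot
\frac{1+h(\ut{X}_{k+1}-X_k)}{1+h(X_k-\wt X_{k-1})},\qquad a\in I_k,
\end{equation}
is a symplectic discretization of (\ref{RT}) with the same Lax matrix
(Theorem 6). Its construction uses the matrix $1+hT$, which for other Lie
algebras does not lie in the group. Nevertheless, every finite type has an
integrable discretization of product form (Theorem 5):
\begin{equation}\label{dRT}
\frac{\wx_a-x_a}{x_a-\ut{x}_a}={\cal R}_a\cdot
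\frac{1}{\theta_i\,\ut{\theta}_i}\prod_{j<i}\theta_j^{-c_{ij}}
\prod_{j>i}\ut{\theta}_j^{-c_{ij}},\qquad
\theta_i=(1+h\gamma_i)\prod_{b\in I_i}(1+hx_b).
\end{equation}

The closest earlier results are the following. The lists of Newtonian
relativistic Toda lattices in \cite{AS,Srev} concern chains with one particle
per site. The Ruijsenaars chain \cite{ZZ,MZ} has several particles per site. It
is of type $A$ and contains an elliptic version of the force (\ref{BR}), but
its collective force is different and depends on the velocities. For $r=1$,
(\ref{dBR}) is a discrete goldfish, cf.\ \cite{Sg}. The relativistic Toda
lattices of other Lie types \cite{HKKR,KM} use the Poisson--Lie bracket and have
as many degrees of freedom as the rank. Toda flows on special and on generic
coadjoint orbits are studied in \cite{FG,ACG,GS}. To our knowledge, the
combination (\ref{RT}) for general $C$ and $n_i$, and its discretizations, are
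new.

Our phase space is not new. In finite type it is a chart of the space of based
rational curves in the flag variety. Its bracket and its description by
rational functions are in \cite{FKMM,BDF}, and the Poisson property in
Theorem 1 is essentially a classical limit of the representations in
\cite{GKLO}. The relation between the flag variety and equations such as
(\ref{udot}) is familiar from Miura opers \cite{MV}. We prove directly what we
need of this.

\section{Simplest flow of the Kostant--Toda hierarchy}

This section fixes notation and lists known facts; see \cite{Kac,RS}.

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the
Kac--Moody algebra with Chevalley generators $e_i,f_i,\av_i$, where
$\alpha_i(\av_j)=c_{ij}$. Its invariant form satisfies
$(e_i,f_j)=d_i\delta_{ij}$ and $(\av_i,\eta)=d_i\alpha_i(\eta)$ for
$\eta\in\mathfrak h$, with $d_i>0$ and $d_ic_{ij}=d_jc_{ji}$. We complete
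$\mathfrak n_-$ with respect to the height and put $N_-=\exp\mathfrak n_-$,
$\mathfrak b=\mathfrak h\oplus\mathfrak n_+$, $e=\sum e_i$.

The Kostant--Toda flow is
\begin{equation}\label{Lax}
\dot T=[A,T],\qquad T=e+\xi+U,\quad A=e+\xi,\qquad
\xi\in\mathfrak h,\quad U\in\mathfrak n_-.
\end{equation}
It has the form $\dot F=\{H,F\}$, where $H=\frac12(\xi,\xi)+(e,U)$ and
\begin{equation}\label{LP}
\{\mu_Y,\mu_Z\}=\mu_{[Z,Y]},\qquad \mu_Y=(Y,\xi+U),\qquad Y,Z\in\mathfrak b.
\end{equation}

In finite type, $G$ is the simply connected group and ${\cal B}_\pm\supset
N_\pm$ are its Borel subgroups. We denote by $|i\rangle$ the highest vector of
the $i$th fundamental representation and by $\langle i|$ the dual covector, and
put $\Delta_i(g)=\langle i|g|i\rangle$.

In affine type, $[\mathfrak g,\mathfrak g]$ modulo its centre is a twisted loop
algebra over a simple matrix Lie algebra $\mathfrak s$. Here
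$e_i=\lambda\bar e_i$ and $f_i=\lambda^{-1}\bar f_i$, and the
$\bar f_i\in\mathfrak s$ are linearly independent. The spectral invariants are
the coefficients of the series $\phi(T(\lambda))$, where $\phi$ is an invariant
polynomial on $\mathfrak s$. Their restrictions to $\xi=\sum X_i\av_i$,
$U=\sum V_if_i$ include $r$ independent functions, namely the $r-1$
Hamiltonians and the Casimir of the periodic Toda lattice.

In both types the spectral invariants commute with each other and with $H$, by
the Adler--Kostant--Symes theorem. Along a solution one has
\begin{equation}\label{fact}
\exp(tT_0)=g_-g_+,\qquad \dot g_-=g_-U,\quad \dot g_+=Ag_+,\quad g_\pm(0)=1.
\end{equation}

For chains we use $e_k=\lambda E_{k,k+1}$, $f_k=\lambda^{-1}E_{k+1,k}$, $d_k=1$.
In the periodic case the indices are taken modulo $N$. In the open--end case
$\lambda=1$, $I_0=I_N=\emptyset$ and $X_0=X_N=0$.

\section{Kostant--Toda flow in a Newtonian parametrization}

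Let $M$ be the set of $(x,v)\in\mathbb C^{2n}$ with pairwise distinct $x_a$.
Rational integrals will be symmetric in the particles of each node, and
birational maps are understood up to relabelling these particles. The nonzero
brackets on $M$ are
\begin{equation}\label{br}
\{v_a,x_a\}=\frac{v_a}{d_a},\qquad
\{v_a,v_b\}=\frac{c_{ab}}{d_b}\,\frac{v_av_b}{x_b-x_a}\quad(a\ne b).
\end{equation}
They result from $\{p_a,x_b\}=\delta_{ab}$ if one numbers the particles and sets
$v_a=\exp(p_a/d_a)\prod_{b<a}(x_a-x_b)^{-c_{ab}}$. Put
\[
y_i(z)=\sum_{a\in I_i}\frac{v_a}{x_a-z}.
\]

{\bf Lemma 1.} {\it There is a unique $N_-$--valued function $u(z)$, rational
in each height, regular off the points $x_a$, with $u(\infty)=1$, such that for
every $a$
\begin{equation}\label{loc}
u(z)=u_a(z)\exp\Big(\frac{v_a}{x_a-z}f_a\Big),\qquad
u_a\ \mbox{regular at }z=x_a.
\end{equation}
The component of height $l$ of $\log u$ is a homogeneous polynomial of degree
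$l$ in $v$. Its coefficients are translation invariant rational functions of
degree $-l$ in $(x,z)$, regular when these arguments are distinct. The
component of height one is $\sum y_if_i$.}

{\bf Proof.} By the Campbell--Hausdorff formula, (\ref{loc}) prescribes the
principal parts of the $l$th component of $\log u$ in terms of the lower
components. There is exactly one rational function with given principal parts
that vanishes at infinity. All assertions follow by induction on $l$. \qed

\medskip
We parametrize $T=e+\xi+U$ by
\begin{equation}\label{par}
\xi=\sum_iX_i\av_i,\qquad \log u(z)=-U/z+O(z^{-2}).
\end{equation}
Thus $U=\sum v_af_a+\ldots$, and the component of height $l$ of $U$ has degree
$1-l$ in the differences $x_a-x_b$.

\medskip
{\bf Theorem 1.} {\it For every $C$ the map} (\ref{par}) {\it is Poisson, and
\[
H=\frac12\sum_{i,j}d_ic_{ij}X_iX_j+\sum_ad_av_a.
\]
The equations of motion on $M$ are $\dot x_a=v_a$ and} (\ref{RT}). {\it They
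imply} (\ref{Lax}) {\it and}
\begin{equation}\label{udot}
\dot u=Au-uB,\qquad B=e+\sum_i\big(X_i+y_i(z)\big)\av_i.
\end{equation}

{\bf Proof.} Take $Y=\eta+\sum\kappa_ie_i$ with $\eta\in\mathfrak h$. Then
$\mu_Y=\sum d_i\alpha_i(\eta)X_i+\sum\kappa_ad_av_a$ generates the vector field
\begin{equation}\label{Yflow}
\dot x_a=\kappa_av_a,\qquad \dot v_a=-v_a\,\alpha_a\big(\zeta_a(x_a)\big),
\qquad \zeta_a(z)=\eta+\sum_{b\ne a}\frac{\kappa_bv_b}{x_b-z}\,\av_b.
\end{equation}
Put $B_Y=Y+\sum\kappa_iy_i\av_i$. We claim that along this vector field
\begin{equation}\label{key}
\dot uu^{-1}+uB_Yu^{-1}=Y.
\end{equation}
Near $z=x_a$ write $u=u_am$, with $m=\exp(yf_a)$ and $y=v_a/(x_a-z)$. We have
$B_Y=\sum\kappa_je_j+\kappa_ay\av_a+\zeta_a$, so the Chevalley relations give
\[
\dot mm^{-1}+mB_Ym^{-1}=\sum_j\kappa_je_j+\zeta_a+
\big(\dot y+\kappa_ay^2+\alpha_a(\zeta_a)\,y\big)f_a.
\]
The first equation in (\ref{Yflow}) cancels the double pole and the second
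cancels the simple pole. Hence the left--hand side of (\ref{key}) has no poles.
It therefore equals its value $Y$ at infinity.

The coefficient of $1/z$ in (\ref{key}) gives $\dot\xi+\dot U=[Y,U]$. Pairing
with any $Z\in\mathfrak b$, we obtain $\{\mu_Y,\mu_Z\}=\mu_{[Z,Y]}$. By the
Jacobi identity, the elements $Y\in\mathfrak b$ for which this holds for all
$Z$ form a subalgebra. It contains the generators of $\mathfrak b$, so the map
is Poisson.

At each point $dH=d\mu_Y$, with $Y$ equal to the value of $A$ at that point.
For this $Y$, (\ref{Yflow}) is (\ref{RT}), (\ref{key}) is (\ref{udot}), and
$\dot T=[A,U]=[A,T]$. \qed

\medskip
This explains the sum in (\ref{RT}). The two forces are the values of the
linear function $\alpha_a$ on the two parts of $\zeta_a$. The choice $Y=e$
gives (\ref{BR}).

For chains, (\ref{loc}) says that the $k$th column of $u$ is the $k$th unit
vector plus $\lambda^{-1}\sum_{a\in I_k}v_a(x_a-z)^{-1}u^{(k+1)}(x_a)$, where
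$u^{(k+1)}$ is the next column. Therefore
\begin{equation}\label{UA}
U=\sum_k\sum_{s\ge1}\lambda^{-s}E_{k+s,k}
\sum_{a_1\in I_k,\ldots,a_s\in I_{k+s-1}}
\frac{v_{a_1}\cdots v_{a_s}}{(x_{a_2}-x_{a_1})\cdots(x_{a_s}-x_{a_{s-1}})}.
\end{equation}
For $n_k=1$, $\gamma=0$ and $v_k=\exp(p_k)(x_k-x_{k-1})$, the matrix $T$ is the
transpose of the relativistic Toda Lax matrix in \cite{S}.

\section{Lattices of finite type}

A subscript $0$ refers to the initial data.

\medskip
{\bf Theorem 2.} {\it Let $C$ be of finite type. The system} (\ref{RT}) {\it has
property} (I). {\it The positions $x_a(t)$, $a\in I_i$, are the zeros of
\begin{equation}\label{sol}
P_i(z,t)=P_i(z,0)\,\frac{\Delta_i\big(g\,u_0(z)\big)}{\Delta_i(g)},
\qquad g=\exp(tT_0).
\end{equation}
The same formula with $g=\exp(te)$ solves} (\ref{BR}).

{\bf Proof.} Put $\psi_i(z)=P_i(z)u(z)|i\rangle$. Since $f_j|i\rangle=0$ for
$j\ne i$ and $f_i^2|i\rangle=0$, (\ref{loc}) shows that $\psi_i$ is a
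polynomial. Its leading term is $z^{n_i}|i\rangle$, and
$\langle i|\psi_i=P_i$. From (\ref{udot}) and $\dot P_i=y_iP_i$ we get
\begin{equation}\label{psi}
\dot\psi_i=(A-X_i)\psi_i.
\end{equation}
Thus $\psi_i(t)=\Delta_i(g_+)^{-1}g_+\psi_i(0)$. Now (\ref{fact}) and
$\langle i|g_-=\langle i|$ give (\ref{sol}). For (\ref{BR}), equation
(\ref{key}) with $Y=e$ gives $\dot\psi_i=e\psi_i$ in the same way.

To construct the integrals, choose $(x^0,0)\in M$ with
${\rm Re}\,\alpha_i(\xi)>0$ for all $i$. At this point $T=e+\xi$ is conjugate
to $\xi$ by a unique element of $N_+$, and ${\rm ad}\,\xi$ is invertible on
$\mathfrak n_+$. By the implicit function theorem, this element extends
uniquely to a holomorphic germ $\nu(x,v)\in N_+$ with
$\nu T\nu^{-1}\in\mathfrak h\oplus\mathfrak n_-$. The germ is algebraic.

The equation $\dot\nu=\xi\nu-\nu A$ preserves $N_+$ and implies
$\frac{d}{dt}(\nu T\nu^{-1})=[\xi,\nu T\nu^{-1}]$. By uniqueness, our $\nu$
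satisfies it. Hence $\frac{d}{dt}(\nu\psi_i)=(\xi-X_i)\nu\psi_i$, and
\begin{equation}\label{hat}
\widehat P_i=\langle i|\nu\psi_i,\quad \widehat Q_i=\langle i|e_i\nu\psi_i
\qquad\mbox{satisfy}\qquad
\frac{d\widehat P_i}{dt}=0,\quad
\frac{d\widehat Q_i}{dt}=-\alpha_i(\xi)\widehat Q_i.
\end{equation}
The polynomial $\widehat P_i$ is monic of degree $n_i$, and
$\deg\widehat Q_i<n_i$. By Lemma 1,
\[
\widehat P_i=P_i+O(v),\qquad \widehat Q_i=P_iy_i+O(v^2).
\]
So the $2n$ free coefficients of these polynomials are local coordinates, in
which $v=0$ is the set $\widehat Q=0$.

By (\ref{hat}), the $n$ coefficients of the $\widehat P_i$ and the $n-r$ ratios
of coefficients within each $\widehat Q_i$ are independent algebraic integrals.
Consider the monic minimal polynomial of one of them over the field of rational
functions. Differentiating its coefficients along the flow gives a relation of
lower degree, so these coefficients are integrals. The algebraic integrals are
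thus algebraic over the field of rational integrals, and this field has
transcendence degree at least $2n-r$.

Finally, the bracket of two coefficients of the $\widehat P_i$ is a holomorphic
integral. It vanishes at $v=0$, because the tensor (\ref{br}) does. By
(\ref{hat}), each trajectory starting in a small polydisc in the coordinates
$(\widehat P,\widehat Q)$ stays there and tends to $v=0$ as $t\to+\infty$.
Hence the bracket vanishes identically. \qed

\medskip
The commuting integrals are the symmetric functions of the limiting positions
of the particles. When all $n_i=1$, the $r$ spectral invariants of $T$ already
form a complete set of rational integrals in involution, since at $v=0$ they
are the basic Weyl invariants of $\xi$.

\section{Lattices of affine and indefinite type}

We say that (\ref{RT}) has the {\it Painlev\'e property} if, for all $\gamma$
and all initial data in $M$, the coefficients of the $P_i(z,t)$ extend to
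meromorphic functions of $t\in\mathbb C$.

\medskip
{\bf Theorem 3.} {\it For any $n_i\ge1$, the system} (\ref{RT}) {\it has the
Painlev\'e property if and only if $C$ is of finite or affine type.}

{\bf Proof.} The finite type is covered by (\ref{sol}).

{\it Affine type.} Regard (\ref{loc}) as a matrix Riemann--Hilbert problem on
small circles about the $x_a$. For large $|\lambda|$ the jumps are close to
$1$, so a Neumann series gives a solution holomorphic in $1/\lambda$. Its
Taylor series is the formal $u$ of Lemma 1, because the quotient of two formal
solutions has no singularities in $z$. Thus $u$ and $U$ converge for
$|\lambda|\ge R$, $|z|\ge R$ and small $t$, with some $R$.

Define $\beta$ by $\dot\beta=B\beta$, $\beta|_{t=0}=1$. It is entire in
$\lambda$. By (\ref{fact}) and (\ref{udot}),
\[
\Gamma:=\exp(tT_0)\,u_0(z)=(g_-u)\,\beta.
\]
Let $\Pi$ be the projection onto negative powers of $\lambda$ in
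$L^2(|\lambda|=R)$. The function $w=(g_-u)^{-1}-1$ lies in the range of $\Pi$
and satisfies $\Pi(w\Gamma)=-\Pi\Gamma$. Expand this equation in $1/z$. Each
coefficient of $w$ is then found from the preceding ones by inverting the
Toeplitz operator $w\mapsto\Pi(w\exp(tT_0))$.

This operator is entire in $t$ and is the identity at $t=0$. It is Fredholm,
since its symbol is continuous and invertible. By the analytic Fredholm theorem
\cite{GGK}, its inverse is meromorphic on $\mathbb C$. So all coefficients of
$w$ are meromorphic in $t$.

The coefficient of $\lambda^{-1}z^{-l-1}$ in $w$ is $\sum_im_{i,l}\bar f_i$,
where $m_{i,l}=\sum_{a\in I_i}v_ax_a^l$. Hence all $m_{i,l}$ are meromorphic.
A particle with $v_a=0$ stays at rest, and we omit its constant factor from
$P_i$. The coefficients of $P_i=\sum P_{i,l}z^l$ then solve the linear system
$\sum_lP_{i,l}m_{i,l+s}=0$, $0\le s<\deg P_i$. Its Hankel determinant is
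$\prod v_a\prod_{a<b}(x_a-x_b)^2\ne0$, so they are meromorphic too.

{\it Indefinite type.} We use non--integer exponents of the Toda lattice, as in
the Painlev\'e test of \cite{GIM}. The matrix $S=(d_ic_{ij})$ is not positive
semidefinite. Choose a minimal set $J$ of nodes on which this remains true, and
restrict $C$ and $S$ to $J$. This subdiagram is connected and indefinite, so
there is a vector $\chi>0$ with $C\chi<0$ \cite[Ch.~4]{Kac}. By minimality, a
real vector $w$ with a zero coordinate has $w^TSw\ge0$.

The matrix $C$ is invertible. Otherwise we could add a null vector to $\chi$
and make a coordinate vanish while keeping $\chi^TS\chi<0$. Let
$C\kappa=(2,\ldots,2)^T$ and $s=\max\kappa_i/\chi_i$. If $s\ge0$, then
$w=s\chi-\kappa\ge0$ has a zero coordinate and $Cw<0$. This gives $w^TSw<0$,
which is impossible. So all $\kappa_i<0$.

The system (\ref{TL}) on $J$ has the solution $X_i=\kappa_i/t$. The variations
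$\rho_i$ of $\log\dot X_i$ along it satisfy
\[
\ddot\rho=t^{-2}\,C\,{\rm diag}(\kappa)\,\rho.
\]
The matrix $C\,{\rm diag}(\kappa)$ has trace $2\sum\kappa_i<0$, so it has an
eigenvalue $\sigma(\sigma-1)$ with negative real part. Then
$\sigma\notin\mathbb Z$, and there is a multivalued variation proportional to
$t^\sigma$. Consequently, continuation around $|t|=1$ is not the identity map
on nearby initial data of (\ref{TL}).

In (\ref{RT}), let one particle move at each node $i\in J$, and keep all other
particles at rest far away. Choose $\gamma$ so that the moving particles have
$x_a=X_i+iR$ and so that $X_j=0$ for $j\notin J$. As $R\to\infty$, the
equations for the $X_i$ tend to (\ref{TL}) uniformly on compact sets. For large
$R$, continuation around $|t|=1$ is therefore not the identity, and some $X_i$
is not meromorphic. \qed

\medskip
{\bf Theorem 4.} {\it For every $\gamma$, the system} (\ref{RT}) {\it has $n$
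independent rational integrals in involution in each of the following cases:}

(a) {\it $C$ is any affine matrix and all $n_i=1$;}

(b) {\it the diagram is the periodic chain and all $n_k=m$. Here the integrals
can be chosen among the spectral invariants of $T$.}

{\bf Proof.} By Theorem 1, the spectral invariants are rational integrals in
involution.

(a) Replace $\gamma_i$ by $\gamma_i+i\epsilon$. If $\epsilon\to\infty$ with
$X$ and $v$ fixed, then $U\to\sum v_if_i$. By Section 2, some spectral
invariants $\phi_1,\ldots,\phi_r$ are therefore independent for generic
$\epsilon$. As functions of $(x,v)$ they are polynomial in $\epsilon$.

To reach $\epsilon=0$ we use the device of Poincar\'e and Ziglin \cite{Z}.
Suppose that $\Omega=d\phi_1\wedge\dots\wedge d\phi_r$ vanishes at
$\epsilon=0$. Let $F$ be a nonzero polynomial of least degree annihilating the
$\phi_j|_{\epsilon=0}$. Some $\partial_jF$ does not annihilate them. Replacing
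this $\phi_j$ by $F(\phi)/\epsilon$ gives commuting integrals again, and lowers
the order of vanishing of $\Omega$ by one. After finitely many steps the
integrals are independent at $\epsilon=0$.

(b) Let $\phi_s$ be the coefficient of $\lambda^0$ in ${\rm tr}\,T^{s+1}$.
Since $\phi_s(\rho x,\rho^2v;\gamma)=\rho^{s+1}\phi_s(x,v;\gamma/\rho)$, it
suffices to treat $\gamma=0$. In that case
\[
\phi_s(\epsilon x,\epsilon v)=(s+1)\,\epsilon J_s+O(\epsilon^2),
\]
where $J_s$ is the sum over $k$ of the inner sums in (\ref{UA}). We must show
that the family $(J_s)$ has rank $Nm$.

For $m=1$ put $b_k=x_k-x_{k-1}$, $c_k=v_k/b_k$ and $w=\prod c_k$. Then
\[
J_s=\sum_kb_kc_k\cdots c_{k+s-1},\qquad J_{s+N}=wJ_s.
\]
The matrix $(c_k\cdots c_{k+s-1})$, $0\le s<N$, $1\le k\le N$, is generically
invertible, as one sees at $c_1=\ldots=c_{N-1}=1$, $c_N=0$. The only constraint
on $b$ is $\sum b_k=0$, which corresponds to the row $s=0$. So
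$w,J_1,\ldots,J_{N-1}$ are independent.

For general $m$, split the particles into $m$ groups with one particle per
site, and translate the groups far apart. Then $J_{s+lN}$ tends, with its
derivatives, to $\sum_{j=1}^mw_j^lJ_s^{(j)}$. Generically these limits
determine all $w_j$ and $J_s^{(j)}$, $1\le s<N$, up to a permutation of the
groups: they are read off from the poles and residues of the generating
functions in $l$. The rank is therefore at least $Nm$. \qed

\section{Discrete time lattices of finite type}

We first state the discrete analogue of Theorem 2. For the open--end chain the
group $G$ may also be $GL(N)$, with $\Delta_k$ the leading principal minors.

\medskip
{\bf Lemma 2.} {\it Let a birational map of $M$ satisfy
\begin{equation}\label{dkey}
\wt u={\bf A}u{\bf B}^{-1},\qquad {\bf A},{\bf B}(z)\in{\cal B}_+,\qquad
\Delta_i({\bf B})=\Delta_i({\bf A})\,\wt P_i/P_i,
\end{equation}
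\begin{equation}\label{dLax}
\wt L={\bf A}L{\bf A}^{-1},\qquad L{\bf A}^{-1}\in N_-,
\end{equation}
with ${\bf A}$ and $L$ rational on $M$. Then its $m$th iterate is given by}
(\ref{sol}) {\it with $g=L_0^m$.}

{\it Let $D$ be the Cartan part of ${\bf A}$. Suppose in addition that the map,
${\bf A}$, $L$ and an invariant Poisson tensor are holomorphic near a point
$(x^0,0)$ at which all $|D^{\alpha_i}|>1$. Suppose that for $v=0$ the map is
the identity, $L={\bf A}$, and the tensor vanishes. Then the map has property}
(I).

{\bf Proof.} By (\ref{dkey}),
$\wt\psi_i=\Delta_i({\bf A})^{-1}{\bf A}\psi_i$. By (\ref{dLax}) and induction,
$L_0^m\in N_-{\bf A}_{m-1}\cdots{\bf A}_0$. This gives the solution formula.

Since $1-{\rm Ad}\,D$ is invertible on $\mathfrak n_+$, there is a unique
algebraic germ $\nu\in N_+$ with $\nu L\nu^{-1}\in{\cal B}_-$, and
$\nu{\bf A}\nu^{-1}=D$ at $v=0$. By uniqueness, $\wt\nu=D\nu{\bf A}^{-1}$. So
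the map preserves the polynomials $\widehat P_i$ of (\ref{hat}) and multiplies
$\widehat Q_i$ by $D^{-\alpha_i}$. As in Theorem 2, this yields $2n-r$
independent algebraic integrals. Their minimal polynomials are invariant, by
uniqueness of the minimal polynomial. Nearby orbits tend to $v=0$, so the
coefficients of the $\widehat P_i$ commute by the same argument as before. \qed

\medskip
Let $h\ne0$ and $1+h\gamma_i\ne0$. With $\theta_j$ from (\ref{dRT}), put
$\theta_j(z)=\theta_j\wt P_j(z)/P_j(z)$. Let $A_i(\theta)$ be the image of
$\big(\begin{smallmatrix}\theta&h\\0&\theta^{-1}\end{smallmatrix}\big)$ in the
$i$th subgroup $SL(2)\subset G$, and set
\[
{\bf A}=A_r(\theta_r)\cdots A_1(\theta_1),\qquad L=u(-1/h)\,{\bf A}.
\]
Note that $L=1+hT+O(h^2)$.

\medskip
{\bf Theorem 5.} {\it Let $C$ be of finite type. The equations
\begin{equation}\label{v1}
hv_a=-\theta_i\,\frac{\wt P_i(x_a)}{P_i'(x_a)}\prod_{j<i}\theta_j(x_a)^{c_{ij}},
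\end{equation}
\begin{equation}\label{v2}
h\wt v_a=\theta_i^{-1}\,\frac{P_i(\wx_a)}{\wt P_i'(\wx_a)}
\prod_{j>i}\theta_j(\wx_a)^{-c_{ij}},
\end{equation}
$a\in I_i$, define a birational map and imply the discretization} (\ref{dRT})
{\it of} (\ref{RT}). {\it The map preserves a symplectic form, has property}
(I), {\it and is solved by} (\ref{sol}) {\it with $g=L_0^m$. If all $\theta_i$
are replaced by $1$, these equations imply} (\ref{dBR}) {\it and are solved by}
(\ref{sol}) {\it with $g=(\exp(he_r)\cdots\exp(he_1))^m$.}

{\bf Proof.} Equation (\ref{v1}) determines $\wt P_1,\ldots,\wt P_r$ in turn by
interpolation. Likewise, (\ref{v2}) determines $P_r/\theta_r,\ldots,
P_1/\theta_1$ from $(\wx,\wt v)$, since the value of $P_i/\theta_i$ at $z=-1/h$
is a known constant. So the map is birational.

Equating (\ref{v1}) with (\ref{v2}) taken one step earlier gives (\ref{dRT}).
On a smooth curve, the left--hand side of (\ref{dRT}) and the two factors on
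its right are, up to $O(h^2)$,
\[
1+h\frac{\ddot x_a}{\dot x_a},\qquad
1+h\sum_{b\ne a}\frac{c_{ab}\dot x_b}{x_a-x_b},\qquad 1-h\sum_jc_{ij}X_j.
\]
So the continuous limit is (\ref{RT}).

{\it Lax representation.} Consider the step which moves only the particles of
the node $i$, according to
\[
\theta_i(z)=\theta_i+hy_i(z),\qquad
y_i^*(z)=\frac{y_i(z)}{\theta_i\,\theta_i(z)},\qquad
v_b^*=v_b\,\theta_i(x_b)^{-c_{ji}}\quad(b\in I_j,\ j\ne i).
\]
Taking residues shows that the composition of these steps for $i=1,\ldots,r$
is (\ref{v1}), (\ref{v2}). We claim that one step replaces $u$ by
$u^*=A_i(\theta_i)\,u\,A_i(\theta_i(z))^{-1}$. It suffices to check this at a
generic point of $M$.

Write $u=w\exp(y_if_i)$, with $w$ in the subgroup corresponding to the negative
roots other than $-\alpha_i$. This subgroup is normalized by the $i$th $SL(2)$.
By (\ref{loc}), $w$ has poles only at the $x_b$ with $b\notin I_i$. A
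$2\times2$ computation gives
\[
u^*=A_i(\theta_i)\,w\,A_i(\theta_i)^{-1}\exp(y_i^*f_i).
\]
So $u^*\in N_-$, $u^*(\infty)=1$, $u^*$ is regular at the old positions of the
node $i$, and (\ref{loc}) holds at the new ones. At $x_b$, $b\in I_j$, $j\ne i$,
the element $A_i(\theta_i(z))$ is regular and conjugates $f_j$ into
$\theta_i(z)^{-c_{ji}}f_j$. So (\ref{loc}) holds there with $v_b^*$. The claim
follows from the uniqueness in Lemma 1.

We obtain (\ref{dkey}) with
${\bf B}(z)=A_r(\theta_r(z))\cdots A_1(\theta_1(z))$. This argument does not
use the values of the $\theta_i$. For $\theta_i=1$ it gives
$\wt\psi_i=\exp(he_r)\cdots\exp(he_1)\psi_i$, and hence the last assertion of
the theorem. For our choice of $\theta_i$ we have
$\theta_i(-1/h)=\wt\theta_i$, that is, ${\bf B}(-1/h)=\wt{\bf A}$. Therefore
$\wt L={\bf A}\,u(-1/h)$, which is (\ref{dLax}). Thus $L$ evolves by exchanging
its two Gauss factors, as in \cite{HKKR}.

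{\it Symplectic form.} Put $q_a=1+hx_a=\exp(s_a)$, $\Phi'(s)=\log(1-\exp s)$, and
\[
\pi_a=d_a\log\Big(v_aP_i'(x_a)\prod_{b\succ a}(q_b-q_a)^{c_{ab}}\Big),
\]
\[
\Lambda=\sum_{b\sim a}d_a\Phi(\wt s_b-s_a)+
\sum_{b\prec a}d_ac_{ab}\Phi(\wt s_b-s_a).
\]
The sums run over ordered pairs, with $b=a$ included in the first. Up to
additive constants, (\ref{v2}) and (\ref{v1}) read
$\wt\pi_a=\partial\Lambda/\partial\wt s_a$ and
$\pi_a=-\partial\Lambda/\partial s_a+W_a(s)$, where
\[
W_a=d_a\sum_{b\sim a}(s_a+s_b)+\sum_{b\prec a}d_ac_{ab}\log\frac{q_aq_b}{q_a-q_b}
+\sum_{b\succ a}d_ac_{ab}\log(q_b-q_a).
\]
For $b\ne a$, the derivatives $\partial W_a/\partial s_b$ and
$\partial W_b/\partial s_a$ both equal $d_a$ if $b\sim a$, and both equal
$d_ac_{ab}q_a/(q_a-q_b)$ if $b\prec a$. So $\sum W_ads_a$ is closed, and
$\sum d\pi_a\wedge ds_a$ is invariant.

Since $v_a$ is $\exp(\pi_a/d_a)$ times a nonvanishing function of $x$, the
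Poisson tensor is holomorphic in $(x,v)$ and vanishes at $v=0$. There the map
is the identity and $L={\bf A}$. As $C$ is invertible, we can choose $x^0$ with
all $|D^{\alpha_i}|=\prod_j|\theta_j|^{c_{ij}}>1$. Lemma 2 completes the
proof. \qed

\section{Discrete time chains in the Newtonian form}

For a chain put
\[
\beta_k=1+h(X_k-\wt X_{k-1}),\qquad
\beta_k(z)=\beta_k\,\frac{\wt P_k(z)P_{k-1}(z)}{P_k(z)\wt P_{k-1}(z)},
\qquad 1\le k\le N,
\]
\[
D={\rm diag}(\beta_k),\qquad {\bf A}=D+he,\qquad
{\bf B}={\rm diag}(\beta_k(z))+he.
\]

{\bf Theorem 6.} {\it For both chains and arbitrary $n_k$, the equations
\begin{equation}\label{a1}
hv_a=-\beta_k\,\frac{\wt P_k(x_a)P_{k-1}(x_a)}{P_k'(x_a)\wt P_{k-1}(x_a)},
\end{equation}
\begin{equation}\label{a2}
h\wt v_a=\beta_{k+1}\,
\frac{\wt P_{k+1}(\wx_a)P_k(\wx_a)}{P_{k+1}(\wx_a)\wt P_k'(\wx_a)},
\end{equation}
$a\in I_k$, imply the product formula} (\ref{dRTA}). {\it They define a map
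which preserves the bracket} (\ref{br}) {\it and satisfies
$\wt T={\bf A}T{\bf A}^{-1}$. In the open--end case it is birational, has
property} (I), {\it and is solved by} (\ref{sol}) {\it with $g=(1+hT_0)^m$. In
the periodic case with equal $n_k$ it is Liouville integrable.}

{\bf Proof.} In the open--end case, (\ref{a1}) gives $\wt P_1,\wt P_2,\ldots$
by interpolation, and (\ref{a2}) gives the inverse map in the opposite order.
In the periodic case we take, for small $h$, the branch $\wx=x+hv+O(h^2)$
supplied by the implicit function theorem. Equating (\ref{a1}) with (\ref{a2})
taken one step earlier gives (\ref{dRTA}).

By (\ref{br}), the functions $\pi_a=\log\big(v_aP_k'(x_a)/P_{k-1}(x_a)\big)$
commute and are conjugate to the $x_a$. Let $\Psi'(s)=\log s$ and
\[
\Lambda=\sum_{k=1}^N\Big[\sum_{a,b\in I_k}\Psi(\wx_b-x_a)+
\sum_{a\in I_k,\,b\in I_{k-1}}\big(\Psi(x_a-\wx_b)-\Psi(\wx_a-\wx_b)\big)
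-\frac{\Psi(\beta_k)}{h}\Big].
\]
Up to additive constants, (\ref{a1}) and (\ref{a2}) are
$\pi_a=-\partial\Lambda/\partial x_a$ and
$\wt\pi_a=\partial\Lambda/\partial\wx_a$. So the bracket is preserved.

Comparing residues and values at infinity, we can write the same equations as
\begin{equation}\label{pf}
\beta_k(z)=\beta_k+hy_k(z)-h\wt y_{k-1}(z).
\end{equation}
Let $a\in I_k$, $y=v_a/(x_a-z)$ and $\wt y=\wt v_a/(\wx_a-z)$. We have
\[
{\bf B}(1-yf_k)={\bf B}-hyE_{kk}-y\beta_{k+1}(z)f_k,
\]
\[
(1+\wt yf_k){\bf B}={\bf B}+h\wt yE_{k+1,k+1}+\wt y\beta_k(z)f_k.
\]
At a generic point of $M$, the first matrix is regular at $x_a$ by (\ref{pf})
and $\beta_{k+1}(x_a)=0$. The second is regular at $\wx_a$ by (\ref{pf}) and
$\beta_k(\wx_a)=0$. By (\ref{loc}), $\wt u{\bf B}u^{-1}$ has no poles in $z$,
so it equals ${\bf A}$.

Here $\xi={\rm diag}(\xi_k)$ with $\xi_k=X_k-X_{k-1}$. The coefficient of $1/z$
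in $\wt u{\bf B}={\bf A}u$ gives $\wt U{\bf A}-{\bf A}U=-(\wt\xi-\xi)D$.
Consequently,
\[
\wt T{\bf A}-{\bf A}T=[e,D]+h(\wt\xi e-e\xi)
=\sum_k\big(\beta_{k+1}-\beta_k+h\wt\xi_k-h\xi_{k+1}\big)e_k=0.
\]
The spectral invariants are thus conserved, and the assertion about the
periodic case follows from Theorem 4(b).

In the open--end case put $L=1+hT$ and ${\bf N}=L{\bf A}^{-1}$. The first rows
of $L$ and ${\bf A}$ coincide, so the first row of ${\bf N}$ is
$(1,0,\ldots,0)$. The relation ${\bf A}{\bf N}=\wt L$ reads, row by row,
$\beta_k{\bf N}_k+h{\bf N}_{k+1}=\wt L_k$. The last nonzero entry of $\wt L_k$
is $h$, in position $k+1$. By induction, ${\bf N}\in N_-$. Also
$\Delta_k({\bf B})=\Delta_k({\bf A})\wt P_k/P_k$.

At $v=0$ the map is the identity and $L={\bf A}$. Choose $x^0$ so that the
numbers $h\xi_k$ are real, small and strictly decreasing. Then all hypotheses
of Lemma 2 hold. \qed

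\medskip
For $n_k=1$ and $\gamma=0$, equations (\ref{a1}), (\ref{a2}) are those of
Theorem 3 in \cite{S}.

\section{Conclusion}

In the shorthand of \cite{S}, the rule
\[
{\rm RTL}={\rm TL}+{\rm BRL}
\]
produces a Kostant--Toda flow for every symmetrizable Cartan matrix and any
number of particles per node. The rule
\[
{\rm dRTL}={\rm dTL}\times{\rm dBRL}
\]
holds on both chains with any number of particles per site. The reason is the
same in the two cases. The equation of motion is governed by a simple root
evaluated on the Cartan part of $B(z)$ or ${\bf B}(z)$, and a root is additive
on the Lie algebra and multiplicative on the group.

Three points are not settled here. In finite type with $n>r$, the commuting
integrals that we construct are algebraic rather than rational. In affine type,
Liouville integrability is proved only in the cases of Theorem 4. Finally, we
do not assert that the second factor in (\ref{dRT}) defines an integrable map
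by itself, as the second factor in (\ref{dRTA}) does.

\end{document}
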